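\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\begin{center}{\Large \textbf{Typical rank probabilities for Gaussian real tensors}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Real tensors of a given format may have several typical ranks. For Gaussian entries we determine the large size limit of their probabilities in every format $n_1\times\cdots\times n_p\times\ell$ with $\ell\ge\prod n_i-\sum(n_i-1)$. With probability tending to one the real rank equals the complex generic rank, except in the formats $2\times n\times n$, $3\times n\times(2n-1)$ and $2\times2\times n\times(3n-1)$, where it is larger by one. For order three this settles a question treated heuristically by Breiding, Eggleston and Rosana. The proof is a variance bound for the number of real solutions of a random multilinear system, obtained from the Rice formula and a determinant average that can be evaluated from the exactly solvable real generalised eigenvalue problem. For bilinear systems of comparable dimensions we also prove a central limit theorem, in which the fluctuations are carried by a single quartic invariant.
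\end{abstract}

\section{Introduction}

The rank of a real tensor $T$ of format $n_1\times\cdots\times n_p\times\ell$ is the least number of real decomposable tensors with sum $T$. Over the complex numbers almost all tensors of a given format have the same rank, called the generic rank. Over the reals several ranks can occur on open sets. When the entries of $T$ are independent standard Gaussians, as they will be throughout, each of these typical ranks has positive probability. The problem of finding the probabilities goes back to Kruskal's simulation of the $2\times2\times2$ case \cite{Kr89}.

The format $2\times n\times n$ is well understood. Such a tensor is a matrix pencil, and almost surely its rank is $n$ if all the generalised eigenvalues are real and $n+1$ otherwise \cite{tB91}. Edelman, Kostlan and Shub \cite{EKS94} computed the mean number of real generalised eigenvalues. Forrester and Mays \cite{FM12} found their distribution and correlation functions. They brought the problem to real Schur form, integrated out the entries above the diagonal, and used the rotational symmetry of a Gaussian pencil to diagonalise the resulting Pfaffian. The rank probabilities follow \cite{Be13,BF11}, and the generic rank $n$ turns out to be very unlikely. Further asymptotics are given in \cite{Fo25}.

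Square pencils are the first members of a larger family. For $p\ge2$ and $2\le n_1\le\cdots\le n_p$ put
\[
d_i=n_i-1,\qquad d=\sum_{i=1}^p d_i,\qquad M=\prod_{i=1}^p n_i,\qquad \ell_0=M-d.
\]
When $\ell=\ell_0$ the rank is decided by the number $\N$ of real solutions of $d$ Gaussian multilinear equations on $\prod_i\R\mathbb P^{d_i}$. It is $\ell_0$ if $\N\ge\ell_0$, and $\ell_0+1$ otherwise. For $p=2$ and $\ell\ge\ell_0$, the question of whether two typical ranks occur was studied by Friedland \cite{Fr12} and by Sumi, Miyazaki and Sakata \cite{SMS17}, who related it to the existence of nonsingular bilinear maps (see also \cite{RSW24}). The work closest to ours is that of Breiding, Eggleston and Rosana \cite{BER25}. For $p=2$ they expressed the rank probabilities in terms of $\N$, found the asymptotics of $\E\N$, and drew from this heuristics for the probabilities. The mean alone cannot decide the matter, and we know of no earlier determination of the limiting probabilities beyond the case of pencils.

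We find these limits for all $p$. According to Theorem \ref{thm:rank}, with probability at least $1-C(\log d)/d$ for an absolute constant $C$,
\begin{equation}\label{main}
\rank T=\begin{cases}
\ell+1 & \text{in the formats } 2\times n\times n,\ \ 3\times n\times(2n-1),\ \ 2\times2\times n\times(3n-1),\\
\min(\ell,M) & \text{in every other format with } \ell\ge\ell_0.
\end{cases}
\end{equation}
The second value is the generic rank. No relation between the order and the dimensions is assumed, and a range of $\ell$ below $\ell_0$ is also covered. The main step is Theorem \ref{thm:var}, which states that, with $E=\E\N$,
\begin{equation}\label{varbound}
\Var\N\le E+C\,\frac{\log d}{d}\,E^2.
\end{equation}

Our starting point is the Rice formula, which was used to study variances for Kostlan--Shub--Smale systems in many variables in \cite{AW05,Ws05,Su23}. The difficulty is then an average of two absolute determinants. A general tensor has no Schur form, but a block attached to two given solutions can still be split off, and the entries above the remaining block drop out. What is left is an increasing function of certain correlations, the same function for every format. Read backwards, the exact solution for pencils \cite{FM12} evaluates it when these correlations are equal. In this way the negative correlation of real generalised eigenvalues becomes the dimension-free inequality (\ref{key}), which controls all formats at once.

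The fluctuations are nevertheless unlike those for pencils, where the variance is proportional to the mean. For $(n_1,n_2)=(m,n)$ we show in Proposition \ref{prop:lower} that $\Var\N\ge E^2/(32d^2)$. When $m$ and $n$ grow at the same rate, Theorem \ref{thm:clt} gives
\[
\Var\N\sim\frac{E^2}{d^2},\qquad d\Big(\frac{\N}{E}-1\Big)\ \Longrightarrow\ \mathrm N[0,1].
\]

Our results do not reach formats such as $n\times n\times n$, where $\ell$ is far below $\ell_0$, and we do not claim that the error probability in (\ref{main}) is sharp. Section 2 relates the rank to $\N$, and Section 3 treats the two-point function. Section 4 proves (\ref{varbound}) and (\ref{main}), and Section 5 contains the limit theorem.

\section{Rank and real solutions}

\subsection{Reduction to a counting problem}

Let $V=\R^{n_1}\otimes\cdots\otimes\R^{n_p}$, and regard $T$ as a list of $\ell$ slices in $V$ with span $L$. Then $\rank T$ is the least number of real decomposable elements of $V$ whose span contains $L$. The decomposable elements form the Segre variety $X\subset\mathbb P(V_{\mathbb C})$. It is smooth and irreducible, lies in no hyperplane, and has dimension $d$ and degree $\Delta=d!/\prod d_i!$.

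We use Bertini's theorem \cite[Lectures 17, 18]{Ha92} and the general position theorem \cite[Ch.~III]{ACGH} in the following form. For $\ell_0\le k\le M$ there is a nonempty Zariski open set of $k$-dimensional subspaces $W\subset V_{\mathbb C}$, which we call general, such that:
\begin{itemize}
\item if $k>\ell_0$, then $X\cap\mathbb P(W)$ is smooth and irreducible and spans $\mathbb P(W)$;
\item if $k=\ell_0$, then the intersection is transversal and consists of $\Delta$ points, any $\ell_0$ of which are linearly independent.
\end{itemize}
Let $L_0$ be the span of the first $\ell_0$ slices, where independent Gaussian slices are appended if $\ell<\ell_0$. Define $\N$ as the number of real points of $X\cap\mathbb P(L_0)$. For $p=2$ the first two parts of the next result are in \cite{BER25}.

\begin{proposition}\label{prop:crit}
The following hold almost surely.
\begin{enumerate}
\item[(i)] For $\ell=\ell_0$, the rank of $T$ is $\ell_0$ if $\N\ge\ell_0$, and $\ell_0+1$ otherwise.
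\item[(ii)] For $\ell_0<\ell\le M$, the rank is $\ell$ if $L$ contains a nonzero real decomposable tensor, and in particular if $\N\ge1$.
\item[(iii)] For $\frac{d}{d+1}(\ell_0-1)<\ell<\ell_0$, the rank is $\ell_0$ if $\N\ge\ell_0$.
\end{enumerate}
\end{proposition}

\textit{Proof:} Gaussian slices almost surely span a general subspace. If a smooth irreducible real variety has a real point, its real points are Zariski dense. So a general real subspace of dimension greater than $\ell_0$ is spanned by real decomposable tensors as soon as it contains a nonzero one. This gives (ii).

In (i), general position shows that the rank is $\ell_0$ precisely when $\N\ge\ell_0$. To see that it is at most $\ell_0+1$, consider $W=L+\R\,x_1\otimes\cdots\otimes x_p$. Over $\mathbb C$ every general subspace of dimension $\ell_0+1$ has this form. Hence $W$ is general for a nonempty Zariski open set of $(T,x_1,\dots,x_p)$, and so for almost all real ones. The previous argument then applies to $W$.

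In (iii), $\N\ge\ell_0$ implies $\rank T\le\ell_0$ because $L\subset L_0$. Tensors of smaller rank depend on at most $(\ell_0-1)(d+\ell)<M\ell$ parameters, and so form a null set. \hfill$\Box$

\medskip
The subspace $L_0^\perp$ is distributed as the span of $d$ independent standard Gaussian vectors $B_1,\dots,B_d\in V$. We may therefore take $\N$ to be the number of solutions in $\mathcal P=\prod_i\R\mathbb P^{d_i}$ of
\begin{equation}\label{system}
f_j(\xi):=\langle B_j,\xi\rangle=0\quad(j=1,\dots,d),\qquad \xi=x_1\otimes\cdots\otimes x_p,\quad |x_i|=1.
\end{equation}
Almost surely all solutions are nondegenerate, and the values of $f$ at two distinct points of $\mathcal P$ have a joint density. So the Rice formulas for the mean, the second factorial moment and weighted counts \cite[Theorems 6.2--6.4]{AW09} apply in local charts.

\subsection{Expected number of real solutions}

Write $\mu_k=\sqrt2\,\Gamma(\frac{k+1}2)/\Gamma(\frac k2)$ for the mean length of a standard Gaussian vector in $\R^k$. Then
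\begin{equation}\label{mu}
\mu_k\mu_{k+1}=k,\qquad k-1\le\mu_k^2\le k,\qquad \mu_k^2=k-\tfrac12+O(1/k),
\end{equation}
and a standard Gaussian $k\times k$ matrix has mean absolute determinant $\mu_1\cdots\mu_k$. The formula for $E$ below is well known (see \cite{McL02,BER25}).

\begin{proposition}\label{prop:mean}
We have
\begin{equation}\label{mean}
E=\frac{\mu_1\cdots\mu_d}{\prod_i(\mu_1\cdots\mu_{d_i})}=\pi^{(p-1)/2}\,\frac{\Gamma((d+1)/2)}{\prod_i\Gamma(n_i/2)}\ \ge\ \sqrt\Delta.
\end{equation}
If $d-d_p\ge3$, then $E\ge M\sqrt{d/432}$.
\end{proposition}

\textit{Proof:} In an orthonormal frame the Jacobian matrix of $f$ at $\xi$ is standard Gaussian and independent of $f(\xi)$. Hence $E=\mathrm{vol}(\mathcal P)(2\pi)^{-d/2}\mu_1\cdots\mu_d$. Substituting $\mathrm{vol}(\R\mathbb P^k)=(2\pi)^{k/2}/(\mu_1\cdots\mu_k)$ gives the equalities. As the trigamma function is decreasing, $\log\mu_k$ is concave in $k$. So $\mu_k^2/k=\mu_k/\mu_{k+1}$ is increasing, and $E^2\ge\Delta$ follows.

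For the last claim, start with $d_1=\cdots=d_{p-1}=0$, when $\Delta/M^2=(d_p+1)^{-2}$, and raise these numbers one unit at a time. If step $j$ raises one of them from $k$ to $k+1$, then $k<\min(j,d_p)$, and $\Delta/M^2$ is multiplied by
\[
(d_p+j)\frac{k+1}{(k+2)^2}\ \ge\ \frac{d_p+j}{k+4}.
\]
Each of the first three factors is at least $(d_p+1)/6$. The remaining factors have product at least $d/(d_p+3)$. Hence $\Delta/M^2\ge d/432$. \hfill$\Box$

\medskip
The condition $d-d_p\ge3$ fails for exactly three families, which we call exceptional.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
$(n_1,\dots,n_p)$ & $\ell_0$ & $E$ & $\lim E/\ell_0$\\ \hline
$(2,n)$ & $n$ & $\sim\sqrt{\pi n/2}$ & $0$\\
$(3,n)$ & $2n-1$ & $n$ & $1/2$\\
$(2,2,n)$ & $3n-1$ & $\pi n/2$ & $\pi/6$\\ \hline
\end{tabular}
\end{center}

\section{Two-point correlation function}

\subsection{Averages over two determinants}

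Let $J,J'$ be jointly Gaussian $D\times D$ matrices with standard entries. Suppose that the pairs $(J_{ki},J'_{ki})$ are independent, with correlation $\sqrt{r_i}$ depending only on the column. Set
\[
F_D(r_1,\dots,r_D)=\frac{\E\,|\det J|\,|\det J'|}{(\mu_1\cdots\mu_D)^2},\qquad F_0=1.
\]
We write $F_D(r)$ when all the arguments equal $r$.

\begin{lemma}\label{lem:F}
On $[0,1]^D$, $F_D$ is a symmetric power series with nonnegative coefficients and constant term $1$. Moreover
\begin{equation}\label{deflate}
F_D(1,\dots,1,r_{q+1},\dots,r_D)=\frac{\mu_{D+1}}{\mu_{D-q+1}}\,F_{D-q}(r_{q+1},\dots,r_D).
\end{equation}
In particular $F_D(1)=\mu_{D+1}/\mu_1=O(\sqrt D)$.
\end{lemma}

\textit{Proof:} Expand $|\det J|$ in Hermite polynomials, and let $h_{\mathbf k}$ be the component of degree $k_i$ in column $i$, for each $i$. Then $\E|\det J||\det J'|=\sum_{\mathbf k}\|h_{\mathbf k}\|^2\prod_i r_i^{k_i/2}$. Only even $k_i$ occur, because $|\det J|$ is even in each column.

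If $r_1=1$ the two matrices have the same first column $c$. A common rotation taking $c$ to the first axis makes both block upper triangular, and the other entries of the first row do not enter the determinants. This extracts the factor $\E|c|^2/\mu_D^2=\mu_{D+1}/\mu_D$. Iterating gives (\ref{deflate}). \hfill$\Box$

\subsection{Pairs of solutions}

For two points $\xi=\bigotimes x_i$ and $\xi'=\bigotimes x_i'$ put
\[
u_i=\langle x_i,x_i'\rangle^2,\qquad u=\prod_i u_i,\qquad w_i=\prod_{j\ne i}u_j.
\]
Let $\beta_q$ denote a beta variable with parameters $(\frac12,\frac{q-1}2)$. If $\xi,\xi'$ are independent and uniform on $\mathcal P$, then the $u_i$ are independent and distributed as $\beta_{n_i}$. Let $g(\xi,\xi')$ be the two-point function of the solutions of (\ref{system}), divided by the square of their constant density. Then
\begin{equation}\label{varg}
\Var\N=E+E^2(\E g-1),
\end{equation}
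where $\E g$ is the average over $\xi,\xi'$. We may assume that $0<u_i<1$ for all $i$.

\begin{proposition}\label{prop:g}
We have
\begin{equation}\label{g}
g=\frac{\sigma}{(1-u)^{d/2}}\,F_d(\mathbf r),\qquad \sigma=1-\frac{\sum_i(1-u_i)w_i}{1-u}.
\end{equation}
The list $\mathbf r$ consists of $n_i-2$ copies of $w_i$ for each $i$, and $p$ further numbers in $[0,1]$. For $p=2$ both of these further numbers equal $1$. In all cases
\begin{equation}\label{sigma}
0<\sigma\le1-\max_i w_i.
\end{equation}
\end{proposition}

\textit{Proof:} We begin with (\ref{sigma}). Take $p$ independent events of probabilities $1-u_i$. Then $(1-u)\sigma$ is the probability that at least two occur, so it is positive. List the events with the $i$th placed last. If two occur, the first to occur is not the last in the list, and this has probability $1-w_i$. Given which event is first, a later one occurs with probability at most $1-u$. So $(1-u)\sigma\le(1-w_i)(1-u)$.

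Let $J,J'$ be the Jacobian matrices of $f$ at $\xi,\xi'$. The Rice formula gives
\[
g=(1-u)^{-d/2}(\mu_1\cdots\mu_d)^{-2}\;\E\big[\,|\det J|\,|\det J'|\ \big|\ f(\xi)=f(\xi')=0\,\big].
\]
After conditioning, the rows of $(J,J')$ are independent and identically distributed centred Gaussian vectors. A row of $J$ has covariance $I-bb^T/(1-u)$, where $b$ is the projection of $\xi'$ on the tangent space at $\xi$. As $|b|^2=\sum_i(1-u_i)w_i$, this covariance has determinant $\sigma$, and the same holds for $J'$. Multiply $J$ and $J'$ on the right so that both covariances become $I$ and the cross covariance becomes diagonal and nonnegative. We obtain (\ref{g}), with $\mathbf r$ the list of squared canonical correlations.

To identify these, let $e$ run through an orthonormal basis of $\{x_i,x_i'\}^\perp$, and replace the $i$th factor of both $\xi$ and $\xi'$ by $e$. The two tangent vectors so obtained have squared inner product $w_i$. They are orthogonal to all other vectors obtained in this way, and to $V_0=\bigotimes_j\mathrm{span}(x_j,x_j')$. This accounts for the copies of $w_i$.

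The space $V_0$ contains $\xi$, $\xi'$ and the remaining $p$ tangent vectors at each point. If $p=2$ then $V_0/\mathrm{span}(\xi,\xi')$ has dimension two. Since $\sigma>0$, each remaining pair of tangent vectors spans this quotient, so the last two canonical correlations equal $1$. \hfill$\Box$

\medskip
For $(n_1,n_2)=(m,n)$, use of (\ref{deflate}) and (\ref{mu}) turns (\ref{g}) into
\begin{equation}\label{g2}
g=\frac d{d-1}\,\frac{(1-u_1)(1-u_2)}{(1-u_1u_2)^{(m+n)/2}}\;
F_{d-2}(\underbrace{u_1,\dots,u_1}_{n-2},\underbrace{u_2,\dots,u_2}_{m-2}).
\end{equation}

\subsection{Evaluation from the generalised eigenvalue problem}

For $m=2$ the components $x_1\in\R\mathbb P^1$ of the solutions are the real generalised eigenvalues of a Gaussian $n\times n$ pencil. Their correlations are given in \cite[\S4]{FM12} as Pfaffians built from a kernel proportional to $\cos^{n-1}\alpha$, where $\alpha\in(0,\pi/2]$ is the angle between two lines. Written out, the two-point function is
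\begin{equation}\label{FM}
\frac{\rho_{(2)}(\alpha)}{\rho_{(1)}^2}=1-\cos^{2n-2}\alpha+(n-1)\sin\alpha\,\cos^{n-2}\alpha\int_\alpha^{\pi/2}\cos^{n-1}t\,dt.
\end{equation}
Here the sign function in the Pfaffian kernel is taken with coefficient $\frac12$. So that nothing depends on such conventions, the equivalent formula (\ref{Fexact}) is verified independently in Appendix A.

\begin{proposition}\label{prop:key}
For $D\ge0$ and $0\le r<1$,
\begin{equation}\label{Fexact}
F_D(r)=\frac1{\sqrt{1-r}}-\frac{r^{D/2}}2\int_0^r\frac{t^{D/2}}{(1-t)^{3/2}}\,dt.
\end{equation}
In particular
\begin{equation}\label{key}
F_D(r)\le(1-r)^{-1/2}.
\end{equation}
\end{proposition}

\textit{Proof:} Take $m=2$, $d=n=D+2$ and $u_1=r=\cos^2\alpha$ in (\ref{g2}). Averaging over $u_2$ gives the left side of (\ref{FM}). By the binomial series,
\[
\E\,\frac{1-\beta_n}{(1-r\beta_n)^{n/2+1}}=\frac{n-1}n\sum_{k\ge0}\frac{(1/2)_k}{k!}\,r^k=\frac{n-1}{n\sqrt{1-r}}.
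\]
Hence $\rho_{(2)}/\rho_{(1)}^2=\sqrt{1-r}\,F_D(r)$. Formula (\ref{Fexact}) now follows from (\ref{FM}) and the identity
\[
\frac{\cos^{D+2}\alpha}{\sin\alpha}-(D+1)\int_\alpha^{\pi/2}\cos^{D+1}t\,dt=\frac12\int_0^r\frac{t^{D/2}}{(1-t)^{3/2}}\,dt,
\]
whose two sides vanish at $\alpha=\pi/2$ and have derivative $-\cos^{D+1}\alpha/\sin^2\alpha$. \hfill$\Box$

\begin{corollary}\label{cor:g}
For every format, with $\gamma=\mu_{d+1}/\mu_{d-p+1}$,
\[
g\le\gamma\,\sqrt{1-w_p}\;(1-w_pu_p)^{-d/2}.
\]
\end{corollary}

\textit{Proof:} In (\ref{g}), raise the $p$ unspecified arguments to $1$ and the others to $r=\max_iw_i$. Lemma \ref{lem:F}, (\ref{key}) and (\ref{sigma}) give $\sigma F_d(\mathbf r)\le\gamma\sqrt{1-r}\le\gamma\sqrt{1-w_p}$. \hfill$\Box$

\section{Variance and rank probabilities}

A product of the variables $u_i$ can be compared with a single beta variable.

\begin{lemma}\label{lem:merge}
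Let $I$ be a nonempty set of indices and $q=1+\sum_{i\in I}d_i$. If $\Psi$ is a power series with nonnegative coefficients and $\Psi(0)=1$, then
\[
\E\,\Psi\Big(\prod_{i\in I}u_i\Big)-1\le\frac q{\prod_{i\in I}n_i}\,\big(\E\,\Psi(\beta_q)-1\big).
\]
\end{lemma}

\textit{Proof:} It suffices to compare moments of order $k\ge1$. We have $\E\beta_q^k=\prod_{j=0}^{k-1}(1+\frac{q-1}{2j+1})^{-1}$. For $j\ge1$ use $\prod_{i\in I}(1+\frac{d_i}{2j+1})\ge1+\frac{q-1}{2j+1}$. The factors with $j=0$ give the stated constant. \hfill$\Box$

\subsection{Small order}

\begin{proposition}\label{prop:small}
Suppose $n=n_p\ge3$, and put $m=d-n+2$. Then
\[
\E g\le\gamma\Big(1+\frac mM\,(3+\log n)\Big).
\]
For $m\ge4$ the factor $3+\log n$ may be replaced by $4$.
\end{proposition}

\textit{Proof:} Write $v=u_p$. By Corollary \ref{cor:g}, $\E g\le\gamma\,\E\Phi(w_p)$, where
\[
\Phi(w)=\sqrt{1-w}\ \E_v(1-wv)^{-d/2}=\sqrt{1-w}\ {}_2F_1(\tfrac d2,\tfrac12;\tfrac n2;w).
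\]
Pfaff's transformation, followed by Euler's integral, gives
\[
\Phi(w)={}_2F_1\Big(\frac{n-d}2,\frac12;\frac n2;\frac{-w}{1-w}\Big)=\E_v\Big(1+\frac{vw}{1-w}\Big)^{(m-2)/2}.
\]
The logarithm of $1+vw/(1-w)$ is $\sum_{k\ge1}(1-(1-v)^k)w^k/k$, so $\Phi$ has nonnegative coefficients. Lemma \ref{lem:merge} therefore yields
\begin{equation}\label{red}
\E\Phi(w_p)-1\le\frac{mn}M\big(\E\Phi(\beta_m)-1\big).
\end{equation}
If $m=2$ then $\Phi=1$ and we are done, so let $m\ge3$.

The variable $Y=\beta_m/(1-\beta_m)$ has density proportional to $y^{-1/2}(1+y)^{-m/2}$. The fractional linear substitution $z=(1-v)y/(1+vy)$ shows that
\[
\int_0^\infty\frac{(1+vy)^{(m-2)/2}}{y^{1/2}(1+y)^{m/2}}\,dy
=\int_0^{(1-v)/v}\frac{(1-v(1+z))^{-1/2}}{z^{1/2}(1+z)^{m/2}}\,dz.
\]
Thus, with $b=1-\beta_m$ independent of $v$,
\[
\E\Phi(\beta_m)=\E\big[(1-v/b)^{-1/2};\ v<b\big].
\]
Because $n\ge3$, the density of $v$ is nonincreasing. So $v$ is a mixture of uniform distributions on intervals $[0,S]$, where $\E S=2\,\E v=2/n$. Given $S$ and $b$, the last expectation equals $2/(1+\sqrt{1-x})$ if $x=S/b\le1$, and $2/x$ if $x>1$. Both are at most $1+\min(1,x)$. By concavity,
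\[
\E\Phi(\beta_m)-1\le\E\min\Big(1,\frac2{nb}\Big).
\]
For $m\ge4$ we have $\E b^{-1}=(m-2)/(m-3)\le2$, so the right side is at most $4/n$. For $m=3$ the density of $b$ is $\frac12(1-b)^{-1/2}\le\frac12+\frac b2(1-b)^{-1/2}$, so it is at most $(3+\log(n/2))/n$. Substituting in (\ref{red}) completes the proof. \hfill$\Box$

\subsection{Large order}

When $p$ is comparable with $d$, the constant $\gamma$ is not close to $1$. In this case, however, all the correlations are usually small.

\begin{proposition}\label{prop:large}
For every format, $\E g\le1+Cd^{5/2}2^{-p}$ with $C$ absolute.
\end{proposition}

\textit{Proof:} Take $\xi$ together with an orthonormal frame of tangent vectors, each obtained by replacing one factor of $\xi$, and do the same at $\xi'$. Let $\delta\le1$ be the operator norm of the $(d+1)\times(d+1)$ matrix of inner products between the two systems. Each entry is a product of $p$ inner products of unit vectors, at least $p-2$ of which have the form $\langle x_k,x_k'\rangle$. As $\E u_k\le\frac12$, it follows that $\E\delta^2\le(d+1)^22^{2-p}$.

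We claim that the canonical correlations in Proposition \ref{prop:g} are at most $\delta$. For this we may suppose $\delta<1$. The joint Gram matrix lies between $(1-\delta)I$ and $(1+\delta)I$. So does the conditional covariance of a row of $(J,J')$, since its inverse is a principal submatrix of the inverse Gram matrix. Let $\phi,\phi'$ be linear forms in the two halves of this row, with unit variances and correlation $\varrho$. The coefficient vectors of $\phi+\phi'$ and $\phi-\phi'$ have equal lengths. Hence $(1+\varrho)/(1-\varrho)\le(1+\delta)/(1-\delta)$, which proves the claim.

By Lemma \ref{lem:F}, $F_d(\mathbf r)$ is at most $1+F_d(1)\delta^2$, and also at most $F_d(1)$. Furthermore $\sigma\le1-u$. With $\Psi(u)=(1-u)^{1-d/2}$ we obtain
\[
g\le\Psi(u)F_d(\mathbf r)\le1+F_d(1)\big(\delta^2+\Psi(u)-1\big).
\]
A beta integral gives $\E\Psi(\beta_{d+1})=\sqrt{2/\pi}\,\mu_d\le\sqrt d$. So $\E\Psi(u)-1\le(d+1)\sqrt d/M$ by Lemma \ref{lem:merge}. The result follows from $M\ge2^p$ and $F_d(1)=O(\sqrt d)$. \hfill$\Box$

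\begin{theorem}\label{thm:var}
The bound (\ref{varbound}) holds for every format, with $C$ absolute. If $(n_1,n_2)=(m,n)$ and $4\le m\le n$, then $\Var\N\le E+6E^2/n$.
\end{theorem}

\textit{Proof:} There are finitely many formats with a given $d$, so for (\ref{varbound}) we may assume that $d$ is large. If $p\ge4\log_2d$, use (\ref{varg}) and Proposition \ref{prop:large}. Otherwise $n_p\ge3$, and $\gamma^2\le(d+1)/(d-p)=1+O((\log d)/d)$ by (\ref{mu}). With $m$ as in Proposition \ref{prop:small},
\[
M\ge d+\sum_{i<j}d_id_j=d+\tfrac12\sum_id_i(d-d_i)\ge d+\tfrac12d(m-1).
\]
So $m/M\le2/d$, and that proposition gives (\ref{varbound}). For the last statement it gives $\E g\le\frac d{d-1}(1+\frac4n)$, which is at most $1+\frac6n$ because $d\ge n+2$. \hfill$\Box$

\subsection{Rank probabilities}

\begin{theorem}\label{thm:rank}
There is an absolute constant $C$ such that, for a Gaussian real tensor $T$ of format $n_1\times\cdots\times n_p\times\ell$, each of the following holds with probability at least $1-C(\log d)/d$.
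\begin{enumerate}
\item[(i)] If $\ell>\ell_0$, then $\rank T=\min(\ell,M)$.
\item[(ii)] If $\frac d{d+1}(\ell_0-1)<\ell\le\ell_0$ and $(n_1,\dots,n_p)$ is not of the form $(2,n)$, $(3,n)$ or $(2,2,n)$, then $\rank T=\ell_0$.
\item[(iii)] If $\ell=\ell_0$ and $(n_1,\dots,n_p)$ has one of these three forms, then $\rank T=\ell_0+1$.
\end{enumerate}
\end{theorem}

\textit{Proof:} Again we may assume that $d$ is large. In each case we combine Proposition \ref{prop:crit} with (\ref{varbound}) and Chebyshev's inequality.

In (ii), Proposition \ref{prop:mean} gives $E\ge2M$, which exceeds both $2\ell_0$ and $d$. Hence $\Pr(\N<\ell_0)\le4\Var\N/E^2=O((\log d)/d)$.

In (iii), the table shows that $E\le\frac23\ell_0$ and $\ell_0\ge d$. Hence $\Pr(\N\ge\ell_0)\le9\Var\N/\ell_0^2=O((\log d)/d)$.

In (i), if $\ell\ge M$ then $L=V$ almost surely and the rank is $M$. Suppose $\ell<M$. In the family $(2,n)$ the space $L$ has codimension less than $n$, so it meets $x_1\otimes\R^n$ nontrivially, and the rank is $\ell$ almost surely. In all other cases $E\ge d/2$, so that $\Pr(\N=0)\le\Var\N/E^2=O((\log d)/d)$. \hfill$\Box$

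\section{Limit theorem for bilinear systems}

In this section $(n_1,n_2)=(m,n)$, and (\ref{system}) reads $\sum_{a,b}B_{abj}x_ay_b=0$ for $j=1,\dots,d$.

\subsection{A quartic invariant}

Let
\[
H=\sum_{a,a',b,b',j,k}:\!B_{abj}B_{a'b'j}B_{ab'k}B_{a'bk}\!:
\]
where the colons denote Wick ordering, that is, each power of an entry is replaced by the monic Hermite polynomial of the same degree. This is the tetrahedral invariant familiar from tensor models \cite{CT16}. It has mean zero and is invariant under $O(m)\times O(n)\times O(d)$.

\begin{proposition}\label{prop:lower}
We have
\begin{equation}\label{H}
\E[\N H]=2(m-1)(n-1)E,\qquad \E H^2=4mnd\,(mnd+m+n+d+2).
\end{equation}
Consequently $\Var\N\ge E^2/(32d^2)$.
\end{proposition}

\textit{Proof:} By the weighted Rice formula and invariance, $\E[\N H]=E\cdot\E^*H$. Under $\E^*$ we condition on $B_{11j}=0$ for all $j$ and weight by $|\det J|$, where $J$ has the columns $B_{a1\cdot}$ and $B_{1b\cdot}$ with $a,b\ge2$. The weight makes $J^TJ$ a Wishart matrix with $d+1$ degrees of freedom. The entries $B_{abj}$ with $a,b\ge2$ remain independent standard Gaussians. So only the terms of $H$ with $a=a'=1$ or $b=b'=1$ contribute.

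With $W_{bb'}=\sum_jB_{1bj}B_{1b'j}$, the terms with $a=a'=1$ sum to $\sum_{b,b'}:\!W_{bb'}^2\!:$, where
\[
:\!W_{bb'}^2\!:\ =\begin{cases}W_{bb'}^2-W_{bb}-W_{b'b'}+d,& b\ne b',\\ W_{bb}^2-2(d+2)W_{bb}+d(d+2),& b=b'.\end{cases}
\]
Under $\E^*$ the first row and column of $W$ vanish. For distinct $b,b'\ge2$ we have $\E^*W_{bb}=\E^*W_{bb'}^2=d+1$ and $\E^*W_{bb}^2=(d+1)(d+3)$. So each term has mean $-1$, except that with $b=b'=1$, which equals $d(d+2)$. The terms of $H$ with $b=b'=1$ are treated in the same way. Counting the common term once,
\[
\E^*H=d(d+2)-(m^2-1)-(n^2-1)=2(m-1)(n-1).
\]

Let $K$ be the coefficient array of $H$ as written. It is a tensor product of three factors, in dimensions $m$, $n$ and $d$, corresponding to the three pairings of four points. By Wick's theorem $\E H^2=\sum_{\pi\in S_4}\langle K,\pi K\rangle$. In dimension $q$ two pairings have inner product $q^2$ if they are equal, and $q$ otherwise. Four permutations fix all three pairings, four fix only a given one, and eight fix none. This proves (\ref{H}). The last claim follows from the Cauchy--Schwarz inequality, using $m+n+d+2\le mnd$ and $(m-1)(n-1)\ge mn/4$. \hfill$\Box$

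\medskip
For pencils, the product formula of \cite{FM12} says that $\lfloor\N/2\rfloor$ is a sum of independent Bernoulli variables, which forces $\Var\N\le2E$. For fixed $m$, the mean $E$ has order $n^{(m-1)/2}$. Proposition \ref{prop:lower} thus shows that no such formula exists when $m\ge6$ and $n$ is large.

\subsection{Scaled limit}

In the next result the count is dominated by its fourth Wiener chaos, a mechanism known from the study of nodal sets of random waves \cite{MPRW16}.

\begin{theorem}\label{thm:clt}
Let $m,n\to\infty$ with $m\le n=O(m)$. Then $\Var\N\sim E^2/d^2$,
\begin{equation}\label{L2}
d\Big(\frac\N E-1\Big)-\frac H{2mnd}\ \longrightarrow\ 0\quad\text{in }L^2,
\end{equation}
and $d(\N/E-1)$ converges in distribution to a standard Gaussian.
\end{theorem}

\textit{Proof:} Absorb the factors $1-u_i$ of (\ref{g2}) into the beta densities. With $D=d-2$ and $s=(m+n)/2$, this gives
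\begin{equation}\label{series}
\E g=\frac{d(m-1)(n-1)}{(d-1)mn}\;\E'\Big[\sum_{k\ge0}A_k\sum_{j\ge0}G_j\Big],\qquad A_k=\frac{(s)_k}{k!}(u_1u_2)^k.
\end{equation}
Under $\E'$ the variables $u_1,u_2$ are independent copies of $\beta_{m+2},\beta_{n+2}$, and $G_j$ is the homogeneous part of degree $j$ of $F_D$.

We first bound the terms with $k+j\ge3$. Fix $i\le3$ and let $b_k=\E'[u_1^iA_k]$. For $m\ge16$,
\[
\frac{b_{k+1}}{b_k}\le\frac{(s+k)(k+i+\frac12)}{(\frac m2+k+i+1)(\frac n2+k+1)}\le\frac{k+i+\frac12}{k+i+2}.
\]
Indeed, the second inequality is equivalent to $(i+1)(s-1)\le(m+2i)n/4$. By Gauss's summation, for fixed $k_0$,
\[
\sum_{k\ge k_0}b_k\le2(k_0+i+1)\,b_{k_0}=O(d^{-k_0-i}).
\]
The same holds with $u_2$ in place of $u_1$. Put $z=\max(u_1,u_2)$. Lemma \ref{lem:F} and (\ref{Fexact}) give $G_j\le z^j$ for $j\le2$, and $\sum_{j\ge3}G_j\le F_D(1)z^3$. So the terms with $k+j\ge3$ contribute $O(d^{-5/2})$ in total.

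Next we find $G_1$ and $G_2$. Let $\bar r=((n-2)u_1+(m-2)u_2)/D$ be the mean of the arguments $r_i$ of $F_D$. By (\ref{Fexact}), $F_D(r)=1+\frac12r+\frac38r^2+\cdots$. Symmetry then gives $G_1=\frac12\bar r$ and
\[
G_2=c_1\sum_ir_i^2+c_2\sum_{i\ne j}r_ir_j,\qquad c_1,c_2\ge0,\qquad Dc_1+D(D-1)c_2=\tfrac38.
\]
From $1+\frac1{2D}+c_1\le F_D(1,0,\dots,0)=D/\mu_D^2$ and (\ref{mu}) we get $c_1=O(D^{-2})$. Hence $G_2=\frac38\bar r^2+O(z^2/d)$.

Put $t=1/m+1/n$ and $\epsilon=1/(m+n)$, so that $\epsilon t=1/(mn)$. We have $\E'u_1=1/(m+2)$ and $\E'u_1^2=3/((m+2)(m+4))$, and similarly for $u_2$. Up to errors $O(d^{-3})$,
\begin{gather*}
\E'A_1=\tfrac12t-t^2,\qquad \E'A_2=\tfrac98t^2,\qquad \E'[A_1G_1]=\tfrac34t^2-\tfrac32\epsilon t,\\
\E'G_1=\tfrac12t-\epsilon-t^2+4\epsilon t-4\epsilon^2,\qquad \E'G_2=\tfrac98t^2-\tfrac92\epsilon t+3\epsilon^2,
\end{gather*}
while the prefactor in (\ref{series}) is $1-(t-\epsilon)+3\epsilon^2$. Therefore
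\[
\E g=\big(1-(t-\epsilon)+3\epsilon^2\big)\big(1+(t-\epsilon)+t^2-2\epsilon t-\epsilon^2\big)+O(d^{-5/2})=1+\epsilon^2+O(d^{-5/2}).
\]
Since $E\ge\sqrt\Delta\ge2^{(m-1)/2}$, (\ref{varg}) gives $\Var\N\sim E^2/d^2$. By (\ref{H}), the variances of the two terms in (\ref{L2}) and their covariance all tend to $1$. This proves (\ref{L2}).

Finally we use the theorem of Nualart and Peccati \cite{NP05}. A sequence in a fixed Wiener chaos, with variances tending to $1$, converges to a standard Gaussian if all proper contractions of its symmetrised kernel with itself tend to zero in norm. Split the four slots of $K$ into two nonempty groups, and view $K$ as a matrix. Each pair that is separated, in dimension $q$, reduces the ratio of its operator norm to its Euclidean norm by the factor $q^{-1/2}$. At least one pair is separated, so the operator norm is at most $\|K\|/\sqrt m$. Every proper contraction of the symmetrisation of $K$ therefore has norm at most $\|K\|^2/\sqrt m$. As $\|K\|=mnd$, the criterion applies to $H/(2mnd)$. \hfill$\Box$

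\medskip
In this regime Chebyshev's inequality improves the error probability in Theorem \ref{thm:rank} to $(1+o(1))/d^2$.

\appendix
\section*{Appendix A}

We verify (\ref{Fexact}) directly. The case $D=0$ is immediate, so let $D\ge1$. Put $\phi(J)=|\det J|$, $r=\varrho^2$ and $h(\varrho)=\E\,\phi(J)\phi(J')$, where $J'=\varrho J+\sqrt{1-r}\,G$ and $G$ is an independent standard Gaussian matrix.

The Ornstein--Uhlenbeck generator is $\nabla^2-J\cdot\nabla$, and $J\cdot\nabla\phi=D\phi$. So for $0\le\varrho<1$,
\begin{equation}\label{OU}
Dh-\varrho h'=\E\big[(\nabla^2\phi)(J)\;\E[\phi(J')\mid J]\big].
\end{equation}
As the determinant is harmonic, the distribution $\nabla^2\phi$ is $2|\nabla\det|$ times the surface measure on $\{\det J=0\}$. By (\ref{OU}) at $\varrho=0$, its Gaussian mass is $D\,\E\phi$.

Parametrise this hypersurface by a unit null vector $y$ and the $D\times(D-1)$ matrix $Y=J|_{y^\perp}$. Both the Jacobian of this parametrisation and $|\nabla\det|$ equal $v(Y):=\det(Y^TY)^{1/2}$. So under the normalised measure, $Y$ is Gaussian with weight $v(Y)^2/D!$. The vector $J'y$ is $\sqrt{1-r}$ times an independent standard Gaussian vector. With $Y'=J'|_{y^\perp}$, dividing (\ref{OU}) by $D(\E\phi)^2$ gives
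\[
F_D(r)-\frac{2r}DF_D'(r)=\sqrt{1-r}\;Q(r),\qquad Q(r)=\frac{\E[v(Y)^2v(Y')]}{D!\;\E v(Y')},
\]
where $Y,Y'$ are now standard Gaussian with correlation $\varrho$.

Condition on $Y'$ and expand the wedge product of the columns of $Y$. The cross terms have mean zero, so
\[
\E[v(Y)^2\mid Y']=\sum_{k=0}^{D-1}r^k(1-r)^{D-1-k}(D-k)!\;e_k(Y'^TY'),
\]
where $e_k$ is the sum of the principal minors of size $k$. Under the weight $v(Y')$, the matrix $Y'^TY'$ is Wishart with $D+1$ degrees of freedom, and $e_k$ has mean $\binom{D-1}k(D+1)!/(D+1-k)!$. Hence
\[
Q(r)=(D+1)\int_0^1t\,(r+(1-r)t)^{D-1}\,dt=\frac1{1-r}-\frac{r-r^{D+1}}{D(1-r)^2}.
\]
Differentiation shows that the right side of (\ref{Fexact}) satisfies the same differential equation as $F_D$, so the two differ by a multiple of $r^{D/2}$. By the identity at the end of the proof of Proposition \ref{prop:key}, that right side tends to $(D+1)\int_0^{\pi/2}\cos^{D+1}t\,dt=\mu_{D+1}/\mu_1$ as $r\to1$. This is $F_D(1)$ by Lemma \ref{lem:F}, so the multiple is zero. \hfill$\Box$

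\end{document}
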